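\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\oot}{\overline{\mathbf{126}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Solving the constraints of the\\ New Minimal Supersymmetric GUT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We invert, in closed form, the tree level map from the superpotential of the New Minimal Supersymmetric SO(10) GUT (NMSGUT) to the parameters of generic $\mathbf{10}\oplus\mathbf{120}\oplus\oot$ fermion fits. At a fixed GUT vacuum the inverse problem is linear. For real couplings the generic parameters were known to obey one constraint, of unknown form. We prove that they obey \emph{exactly five}, and give them as six explicit equations in one real unknown. If the fine tuned $\mathbf{10}$-plet mass is also real, as spontaneous CP violation requires, there are at least six constraints. For complex couplings there are none. A generic realizable fit always leaves at least four Higgs couplings undetermined. We also prove an inequality which excludes both published Hermitian fits of Grimus and K\"uhb\"ock from the real NMSGUT.
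\end{abstract}

\section{Introduction}

Fermion masses in renormalizable SO(10) are usually fitted ``generically'', with the composition of the light Higgs doublets treated as free. In a complete theory this composition follows from the superpotential, and a good generic fit may be unrealizable. The minimal supersymmetric GUT (MSGUT) \cite{abmsv} failed in just this way \cite{bmsv,blmdm,bsm}. Adding a $\mathbf{120}$-plet gives the NMSGUT \cite{nmsgut}. Grimus and K\"uhb\"ock found accurate generic fits for this Higgs content with real Yukawa couplings \cite{grimus1,grimus2}, and left their compatibility with the NMSGUT as an open question.

Aulakh \cite{pin} observed that, for real couplings, eleven generic parameters are functions of ten superpotential parameters, and so must obey a constraint. He did not find the constraint. He proposed fitting the superpotential directly, expecting a fit to fix all its parameters. The light doublet composition is known as a function of the couplings \cite{nmsgut,malinsky}, but Aulakh and Garg \cite{ag} regarded these relations as impossible to invert in practice. Later fits \cite{ag,agk} were therefore numerical searches over complex superpotential parameters. We know of no earlier determination of the constraints or of their exact number.

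In this letter we solve the null vector equations of the doublet mass matrix for the \emph{couplings}, taking the doublet composition as given. The starting point extends a known property of the MSGUT, where the charged fermion mass relation depends on the Higgs couplings only through the vacuum parameter $x$ and one normalization \cite{bmsv}. In Section 3 we carry out the inversion and determine the constraints. In Section 4 we apply them to the fits of \cite{grimus2}. All arguments are analytic. As in \cite{pin}, matching is at tree level and neutrino masses are of Type I.

\section{The NMSGUT and its light doublets}

The Higgs fields are $\Phi(\mathbf{210})$, $\Sigma(\mathbf{126})$, $\overline\Sigma(\oot)$, $H(\mathbf{10})$ and $O(\mathbf{120})$. Schematically,
\begin{align}
W_H={}&m\Phi^2+\lambda\Phi^3+M\Sigma\overline\Sigma+\eta\Phi\Sigma\overline\Sigma+M_HH^2+\Phi H(\gamma\Sigma+\bar\gamma\overline\Sigma)\nonumber\\
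&+m_OO^2+k\Phi HO+\rho\Phi O^2+\Phi O(\zeta\Sigma+\bar\zeta\overline\Sigma).
\end{align}
We use the names of \cite{pin} and the normalizations of \cite{malinsky}. A star denotes complex conjugation; a bar never does.

From now on $M,M_H,m_O$ and all GUT scale vevs are measured in units of $m/\lambda$. The supersymmetric vacua are \cite{abmsv,nmsgut}
\begin{equation}
\omega=-x,\quad a=\frac{x^2+2x-1}{1-x},\quad p=\frac{x(5x^2-1)}{(1-x)^2},\quad
\sigma\bar\sigma=\frac{2\lambda}{\eta}\,\frac{x(1-3x)(1+x^2)}{(1-x)^2},
\label{vevs}
\end{equation}
where $|\sigma|=|\bar\sigma|\ne0$ and
\begin{equation}
8x^3-15x^2+14x-3=-\xi(1-x)^2,\qquad \xi=M/\eta .
\label{cubic}
\end{equation}

The up type doublets $u_1,\dots,u_6$ lie in $\mathbf{10}$, $\oot$, $\mathbf{126}$, $\mathbf{210}$ and the $(1,2,2)$ and $(15,2,2)$ parts of $\mathbf{120}$. The down type doublets $d_i$ are ordered in the same way, except that $d_2\in\mathbf{126}$ and $d_3\in\oot$. Put $a_\pm=a\pm\omega$ and $p_\pm=p\pm2\omega$. The mass term \cite{nmsgut,malinsky} is $d^T\HH u$, where, in the basis of eq.~(15) of \cite{malinsky},
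{\small
\begin{equation}
\HH=\begin{pmatrix}
2M_H&-\sqrt{\frac32}\bar\gamma a_-&\sqrt{\frac32}\gamma a_+&-\bar\gamma\bar\sigma&kp&\sqrt3k\omega\\
-\sqrt{\frac32}\gamma a_-&M+2\eta a_-&0&\sqrt6\eta\bar\sigma&\sqrt6\zeta\omega&\sqrt2\zeta p_-\\
\sqrt{\frac32}\bar\gamma a_+&0&M+2\eta a_+&0&\sqrt6\bar\zeta\omega&\sqrt2\bar\zeta p_+\\
-\gamma\sigma&\sqrt6\eta\sigma&0&2\lambda(1+3a_-)&2\zeta\sigma&-2\sqrt3\zeta\sigma\\
kp&\sqrt6\bar\zeta\omega&\sqrt6\zeta\omega&2\bar\zeta\bar\sigma&2m_O&2\sqrt3\rho\omega\\
\sqrt3k\omega&\sqrt2\bar\zeta p_-&\sqrt2\zeta p_+&-2\sqrt3\bar\zeta\bar\sigma&2\sqrt3\rho\omega&2m_O+4\rho a
\end{pmatrix}.
\end{equation}}
Transposition exchanges barred and unbarred quantities.

One tunes $M_H$ so that $\det\HH=0$. We require exactly one light pair, with nonzero $\mathbf{10}$-plet components. This is equivalent to invertibility of the lower right $5\times5$ block of $\HH$. Let $u,d$ now denote the right and left null vectors, scaled so that $u_1=d_1=w$, and let $N_u,N_d$ be their norms. The ``Higgs fractions'' are $u_i/N_u$ and $d_i/N_d$.

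After absorbing constants into the Yukawa matrices $h,f,g$ of $\mathbf{10},\oot,\mathbf{120}$, the Dirac masses are
\begin{equation}
\begin{aligned}
M_u&=\tfrac{v\sin\beta}{N_u}\big[wh+u_2f+(u_5+\tfrac{1}{\sqrt3}u_6)g\big],&
M_D&=\tfrac{v\sin\beta}{N_u}\big[wh-3u_2f+(u_5-\sqrt3u_6)g\big],\\
M_d&=\tfrac{v\cos\beta}{N_d}\big[wh-d_3f+(d_5-\tfrac{1}{\sqrt3}d_6)g\big],&
M_\ell&=\tfrac{v\cos\beta}{N_d}\big[wh+3d_3f+(d_5+\sqrt3d_6)g\big].
\end{aligned}
\label{yuk}
\end{equation}
The relative signs matter below, so we explain how they are fixed. A $(15,2,2)$ couples to quarks and leptons in the ratio $1:-3$. For $p=a=-\omega$, SU(5) is unbroken, and the first row of $\HH$ identifies $(u_5,u_6)\propto(1,-\sqrt3)$ as the $\mathbf5$ in $\mathbf{120}$. A $\mathbf5$ has no antisymmetric coupling to up quarks, so this direction drops out of $M_u$. For $\omega=\sigma=\bar\sigma=0$, $SU(2)_R$ is unbroken, and $\HH$ identifies the partners of $(u_1,u_2,u_3,u_5,u_6)$ as $(d_1,-d_3,-d_2,d_5,-d_6)$. This gives the second line of (\ref{yuk}) from the first.

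By the \emph{real NMSGUT} we mean that $h,f,g$ and all parameters of $W_H$ except possibly $M_H$ are real. These are the relative phases imposed by CP. Indeed, CP conjugates each doublet up to a phase, and invariance of $d^T\HH u$ makes these phases equal for all $u_i$ with $i\ne4$, and likewise for the $d_i$. The exception for $M_H$ follows \cite{nmsgut,ag}, where it is noted that its tuned value is in general complex. CP is a symmetry only if $M_H$ is real too.

\section{Constraints on the generic parametrization}

The generic parametrization \cite{grimus1,pin} can be written as
\begin{equation}
\begin{aligned}
M_d&=H'+c_dG'+e^{i\zeta_d}F',&M_u&=r_H\,(H'+c_uG'+re^{i\zeta_d}F'),\\
M_\ell&=H'+c_\ell G'-3e^{i\zeta_d}F',&M_D&=r_H\,(H'+c_DG'-3re^{i\zeta_d}F'),
\end{aligned}
\label{gen}
\end{equation}
with $M_\nu=r_RM_DF'^{-1}M_D^T$. Here $H',F',G'$ are real and nonzero, and
\[
c_d=e^{i\xi_d},\quad c_\ell=r_\ell e^{i\xi_\ell},\quad c_u=\frac{r_u}{r_H}e^{i\xi_u},\quad
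c_D=\frac{r_D}{r_H}e^{i\xi_D},\quad r=\frac{r_F}{r_H}e^{i(\zeta_u-\zeta_d)} .
\]
The eleven parameters counted in \cite{pin} are $\xi_{u,d,\ell,D}$, $\zeta_{u,d}$ and $r_{H,F,u,\ell,D}$. We call a fit \emph{realized} if (\ref{yuk}) and (\ref{gen}) agree term by term and $|r_R|$ is reproduced. The dictionary of \cite{pin} has an additional constant $-\pi/2$ in $\zeta_{u,d}$, which amounts to a rephasing of $f$. This only shifts $\zeta_d$ in (\ref{six}) below and changes no count in this section. Throughout this section $\zeta\bar\zeta\neq0$.

\subsection{Reduced equations}

Define the reduced couplings
\begin{equation}
A=\frac{\gamma w}{2\zeta},\quad B=\frac{\bar\gamma w}{2\bar\zeta},\quad C=\frac{k\eta w}{2\zeta\bar\zeta},\quad
\mu=\frac{\eta m_O}{\zeta\bar\zeta},\quad\varrho=\frac{\eta\rho}{\zeta\bar\zeta},\quad
\mu_H=\frac{\eta M_Hw^2}{\zeta\bar\zeta},
\label{red}
\end{equation}
and write the null vectors as
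\begin{equation}
u=\Big(w,\tfrac{\sqrt6\zeta}{\eta}U,\tfrac{\sqrt6\bar\zeta}{\eta}V,\tfrac{\zeta}{\eta\bar\sigma}Z,\,s,\sqrt3\,t\Big),\qquad
d=\Big(w,\tfrac{\sqrt6\bar\zeta}{\eta}U',\tfrac{\sqrt6\zeta}{\eta}V',\tfrac{\bar\zeta}{\eta\sigma}Z',\,s',\sqrt3\,t'\Big).
\label{ud}
\end{equation}
Put $\kappa=x(1-3x)(1+x^2)/[(4x-1)(1-x)]$. Rows $2,\dots,6$ and row 1 of $\HH u=0$ become
\begin{align}
(\xi+2a_-)U+Z-a_-A+\omega s+p_-t&=0,\label{R2}\\
(\xi+2a_+)V+a_+B+\omega s+p_+t&=0,\label{R3}\\
\kappa^{-1}Z-A+3U+s-3t&=0,\label{R4}\\
pC+\mu s+3\varrho\omega t+3\omega(U+V)+Z&=0,\label{R5}\\
\omega C+\mu t+\varrho(\omega s+2at)+p_-U+p_+V-Z&=0,\label{R6}\\
B(3a_-U+Z)-3a_+AV-C(ps+3\omega t)&=\mu_H.\label{R1}
\end{align}
The equations $d^T\HH=0$ are the same, with primed variables and $A\leftrightarrow B$. Matching (\ref{yuk}) to (\ref{gen}), and choosing $w$ to normalize the first relation, gives
\begin{equation}
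s'-t'=c_d,\quad s'+3t'=c_\ell,\quad s+t=c_u,\quad s-3t=c_D,\quad U=-rV',
\label{match}
\end{equation}
\begin{equation}
|r_H|=\frac{N_d}{N_u}\tan\beta,\qquad
|r_R|=\text{const}\times\frac{v\cos\beta}{N_d}\left|\frac{\lambda d_3}{m\bar\sigma}\right| .
\label{norms}
\end{equation}
The sign of $r_H$ can be absorbed in the light up type doublet. In the real NMSGUT, $w$ and $e^{-i\zeta_d}V'$ must also be real.

Thus a fit specifies $y=(s,t)^T$, $y'=(s',t')^T$ and $r$. Apart from $r_H$ and $r_R$, it is sensitive to the Higgs couplings only through the five quantities $x$, $A:B:C$, $\mu$, $\varrho$.

\subsection{Inversion}

\noindent{\bf Result 1.} \emph{There is a nonzero polynomial $\Xi(x,y,y',r)$ such that, when $\Xi\ne0$, the reduced couplings are uniquely determined by $x$ and the fit. They are given by (\ref{A}), (\ref{cramer}) and (\ref{R1}). The fit is then realized with complex couplings for any $\tan\beta$ and any nonzero $r_H,r_R$, and the moduli of the couplings fill a four parameter family. In particular, almost every fit is realized at all but finitely many $x$.}

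\medskip
To show this we first solve (\ref{R2})--(\ref{R4}):
\begin{align}
p_5U&=q_AA+\tfrac12q_u(s+t)-\tfrac12q_D(s-3t),\label{U}\\
p_3V&=(2x-1)(1-x^2)B-x(1-x)^2s+x(3x^2+4x-3)t,\label{V}
\end{align}
with $Z=\kappa(A-3U-s+3t)$. The polynomials are
\begin{equation}
\begin{aligned}
p_3&=12x^3-17x^2+10x-1,&p_5&=9x^5+20x^4-32x^3+21x^2-7x+1,\\
q_u&=x(4x-1)(2x-1)(x+1),&q_D&=x(6x^4+8x^3-8x^2-x+1),\\
q_A&=(1-3x)(1-x)(x^3+5x-1).
\end{aligned}
\label{polys}
\end{equation}
For $y=y'=0$ these formulae reproduce the MSGUT $\oot$ fractions in eq.~(A5) of \cite{bmsv}, including their relative sign.

Both $U$ and $V'$ involve only one reduced coupling, namely $A$. Let $U_0,V_0'$ be their values at $A=0$. Then $U=-rV'$ gives
\begin{equation}
A=-\frac{U_0+rV_0'}{\delta},\qquad\delta=\frac{q_A}{p_5}+r\,\frac{(2x-1)(1-x^2)}{p_3}.
\label{A}
\end{equation}
Next define
\[
b=\begin{pmatrix}p\\ \omega\end{pmatrix},\qquad
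K=\begin{pmatrix}0&3\omega\\ \omega&2a\end{pmatrix},\qquad
T(A,B,y)=\begin{pmatrix}3\omega(U+V)+Z\\ p_-U+p_+V-Z\end{pmatrix},
\]
where $U,V,Z$ are the linear expressions just found. Equations (\ref{R5}), (\ref{R6}) and their primed versions form a $4\times4$ linear system:
\begin{equation}
B\begin{pmatrix}T(0,1,0)\\T(1,0,0)\end{pmatrix}
+C\begin{pmatrix}b\\b\end{pmatrix}
+\mu\begin{pmatrix}y\\y'\end{pmatrix}
+\varrho\begin{pmatrix}Ky\\Ky'\end{pmatrix}
=-\begin{pmatrix}T(A,0,y)\\T(0,A,y')\end{pmatrix}.
\label{lin}
\end{equation}
Let $\Delta$ be the determinant of the four columns on the left. Let $\Delta_j$ be the same determinant with column $j$ replaced by the right side. Then
\begin{equation}
(B,C,\mu,\varrho)=(\Delta_1,\Delta_2,\Delta_3,\Delta_4)/\Delta .
\label{cramer}
\end{equation}
Finally (\ref{R1}) gives $\mu_H$. Its primed version then holds automatically, because $d^T\HH u=0$ and $w\neq0$.

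We must check that this solution is not always degenerate. After $U,V,Z$ are eliminated, the lower block of $\HH$ reduces to the $2\times2$ matrix $S$ defined by $Sy=\mu y+\varrho Ky+T(0,0,y)$. We claim that the rational function
\begin{equation}
\delta\,\Delta\,V'ZZ'\det S
\label{nondeg}
\end{equation}
of $(x,y,y',r)$ is not identically zero. For small $x$, to leading order in each coefficient,
\begin{gather*}
U\simeq-A+2xt,\qquad V\simeq B+x(s+3t),\qquad Z\simeq-x(4A-s+3t),\\
T\simeq x\,(-A-3B+s-3t,\;\;3A-3B-s+3t)^T .
\end{gather*}
Take $y=(1,0)^T$, $y'=(0,1)^T$ and $r=2$. Then $\delta\to1$, $A\simeq-6x$ and $V'\simeq-3x$. Put $\mu=x\mu_1$ and $\mu-2\varrho=x\mu_2$. Divided by $x$, the system (\ref{lin}) tends to
\[
C+3B=1+\mu_1,\qquad C+3B=-1,\qquad C+B=-3,\qquad C-3B=3+\mu_2 .
\]
Its unique solution is $(B,C,\mu_1,\mu_2)=(1,-4,-2,-10)$, so $\Delta\not\equiv0$. Moreover
\[
Z\simeq x,\qquad Z'\simeq-7x,\qquad S\simeq-x\begin{pmatrix}1&3\\1&7\end{pmatrix},
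\]
which proves the claim. Let $\Xi$ be the product of the numerators and denominators of the factors in (\ref{nondeg}), multiplied by $x(1-x^2)(2x-1)(3x-1)(4x-1)(1+x^2)p_3p_5$. This last factor also removes the vacua of enhanced gauge symmetry.

It remains to satisfy (\ref{norms}). The six quantities $w,\zeta,\bar\zeta,\eta,\lambda,m$ are still free, and we may take them positive. The other couplings follow from (\ref{cubic}) and (\ref{red}). The ratio $N_d/N_u$ is a real analytic function of the first five. As $\lambda\to0$ we have $|\sigma|\to0$, so the fourth components in (\ref{ud}) dominate and
\[
N_d/N_u\to|\bar\zeta Z'|/|\zeta Z| .
\]
This limit can be any positive number. By continuity $N_d/N_u$ takes every positive value. Each level set separates the five dimensional space of $(w,\zeta,\bar\zeta,\eta,\lambda)$, and so has dimension four. At every point of the required level set, $r_R$ fixes $m$, and $H',F',G'$ fix $h,f,g$. This proves Result 1.

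\subsection{Real couplings}

Let $\Gamma$ be the set of nonreal $x$ with real $\xi$. These are the CP violating vacua. Put $\epsilon=1-x$, $n=|\epsilon|^2$ and $J=\im\epsilon$. Equation (\ref{cubic}) reads $\xi=-4\epsilon^{-2}+8\epsilon^{-1}-9+8\epsilon$, so $\im\xi=8J(\re\epsilon-n+n^2)/n^2$. Hence $\Gamma$ consists of the two arcs
\begin{equation}
x=1-n+n^2-iJ,\qquad J=\pm\sqrt{n-n^2(1-n)^2},\qquad0<n<n_0,
\label{Gamma}
\end{equation}
where $n_0(n_0-1)^2=1$ and $1.75<n_0<1.76$.

\medskip
\noindent{\bf Result 2.} \emph{(a) A fit is realized in the real NMSGUT at a point $x\in\Gamma$ with $\Xi\ne0$ if and only if}
\begin{equation}
\im A=\im\big(e^{-i\zeta_d}V'\big)=\im\frac{\Delta_1}{\Delta}=\im\frac{\Delta_2}{\Delta}=\im\frac{\Delta_3}{\Delta}=\im\frac{\Delta_4}{\Delta}=0 .
\label{six}
\end{equation}
\emph{On each arc these are six equations in the single unknown $n$.}

\emph{(b) The realizable values of the eleven generic parameters form a set of dimension exactly six. There are thus exactly five independent constraints.}

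\emph{(c) If $M_H$ is also real, one must add $\im\mu_H=0$. The dimension is then at most five, so there are at least six constraints.}

\medskip
All the sets involved are semialgebraic when phases are represented by points of the unit circle. Their dimensions are therefore well defined, cannot increase under semialgebraic maps, and are preserved by finite-to-one maps of this kind \cite{bcr}.

For (a), necessity follows from uniqueness in Result 1. Conversely, if (\ref{six}) holds, the construction in Section 3.2 gives real $h,f,g$ and real Higgs couplings other than $M_H$.

For the upper bound in (b), recall that the ten parameters other than $r_H$ depend only on $x$, $A:B:C$, $\mu$, $\varrho$, up to discrete signs. Since $x\in\Gamma\cup\mathbb R$, these are five real quantities. Including $r_H$ gives at most six.

The lower bound needs the following fact.

\medskip
\noindent{\bf Lemma.} \emph{A rational function $R(x)$ with a simple pole at $x=1$ is real at only finitely many points of $\Gamma$.}

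\medskip
The cubic (\ref{cubic}) is irreducible over $\mathbb C(\xi)$, since it is linear in $\xi$ with coprime coefficients. Two of its roots behave as $1\pm2/\sqrt{-\xi}$ at large $\xi$, so its Galois group contains a transposition and equals $S_3$. The curve of pairs $(x_1,x_2)$ of distinct roots is therefore irreducible.

Let $R^*$ be $R$ with conjugated coefficients. If $R$ were real at infinitely many points of $\Gamma$, then $R(x_1)-R^*(x_2)$ would vanish at infinitely many points $(x,x^*)$ of this curve, and hence identically. For the three roots this gives $R(x_1)=R^*(x_3)=R(x_2)$. So $R$ would be a rational function of $\xi$. But $\xi$ has a double pole at $x=1$, so a pole of $R$ there would have even order. This contradiction proves the lemma.

Now consider the rational map
\[
(x,A,B,C,\mu,\varrho)\longmapsto(x,y,y',r)
\]
defined by (\ref{R2})--(\ref{R6}), their primed versions and $r=-U/V'$. By Section 3.2 its image is dense in $\mathbb C^6$. Therefore
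\[
\Xi\cdot(5-3r)(t+rt')(s'-t')
\]
is a nonzero rational function of $(x,A,B,C,\mu,\varrho)$. A nonzero polynomial cannot vanish on an open subset of $\Gamma\times\mathbb R^5$. So this function is finite and nonzero on a dense open subset $\mathcal O\subset\Gamma\times\mathbb R^5$.

Fix data $(y,y',r)$ coming from a point of $\mathcal O$, and regard (\ref{A}) as a function of $x$. As $\epsilon\to0$, equations (\ref{U}) and (\ref{V}) give $U_0\to t$, $V_0'\to t'$ and $\delta\simeq(3r-5)\epsilon/6$. Thus
\[
A\simeq\frac{6(t+rt')}{(5-3r)\,\epsilon}
\]
has a simple pole. By the lemma only finitely many $x\in\Gamma$ make $A$ real, and each has at most one point of $\mathcal O$ with these data. The map from $\mathcal O$ to $(y,y',r)$ is therefore finite-to-one, and its image has dimension six. The normalization $|s'-t'|=1$ removes the real scale of $(A,B,C)$ and leaves five. Since $r_H$ can be chosen freely by Section 3.2, the total is six. This proves (b).

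For (c), let $\mu\to\infty$ with the other reduced couplings fixed. Then $y\to0$, and (\ref{R1}) gives $\mu_H\to AB\,R(x)$, where
\[
R=3a_-\frac{q_A}{p_5}+\kappa\Big(1-\frac{3q_A}{p_5}\Big)-3a_+\frac{(2x-1)(1-x^2)}{p_3}=-\frac{4}{3\epsilon}+O(1).
\]
By the lemma, for all but finitely many $x\in\Gamma$, $\im\mu_H$ is a nonzero rational function of $(A,B,C,\mu,\varrho)\in\mathbb R^5$. Its zero set in $\Gamma\times\mathbb R^5$ thus has dimension at most five, or four after the scale of $(A,B,C)$ is removed. Real $x$ also contributes at most four dimensions, because then $c_d$ and $e^{i\zeta_d}$ are signs and $c_\ell,c_u,c_D,r$ are real. Adding $r_H$ proves (c).

\section{Application to the Hermitian fits}

In the ansatz of Dutta, Mimura and Mohapatra \cite{dmm} all Dirac mass matrices are Hermitian. It is widely used in fits (see e.g.\ \cite{dr}). Grimus and K\"uhb\"ock \cite{grimus2} obtain it from CP invariant couplings and imaginary $\mathbf{120}$-plet vevs, so the phase convention of Section 2 is the relevant one. In (\ref{gen}) the ansatz means that $\zeta_d=0$ and
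\[
r=r_F/r_H,\qquad c_d=i,\qquad c_\ell=ir_\ell,\qquad c_u=ir_u/r_H,\qquad c_D=ir_D/r_H,
\]
with real ratios of either sign.

\medskip
\noindent{\bf Result 3.} \emph{Suppose a Hermitian fit is realized in the real NMSGUT, with $M_H$ real or complex. If $|r_D|\ge100|r_u|$, and either $r<0$ or $r\ge2$, then}
\begin{equation}
|r_D/r_H|\le6\,(1+|r_\ell|).
\label{bound}
\end{equation}

Table 2 of \cite{grimus2} gives the following values, here rounded.
\begin{center}
\begin{tabular}{l|ccccc|cc}
Ordering&$r_H$&$r_F$&$r_u$&$r_\ell$&$r_D$&$|r_D/r_H|$&$6(1+|r_\ell|)$\\ \hline
Normal&$-71.55$&$7.160$&$-2.761$&$6.572$&$5842$&$81.7$&$45.4$\\
Inverted&$82.00$&$190.2$&$6.608$&$-7.221$&$-43304$&$528$&$49.3$
\end{tabular}
\end{center}
They have $r=-0.100$ and $r=2.32$. Both satisfy the hypotheses and violate (\ref{bound}). \emph{Neither fit is realized in the real NMSGUT, for any vacuum or any choice of Higgs couplings.}

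To prove (\ref{bound}) we may assume $r_D\neq0$. Real $x$ gives real $c_d$, so $x\in\Gamma$. We use only rows 2 and 4 and column 3 of $\HH$, which do not contain $\bar\zeta$ or $M_H$. Assume first that $\zeta\neq0$. Then $A$, $U$ and $V'=-U/r$ are real. From (\ref{vevs}) and (\ref{Gamma}),
\[
\begin{aligned}
\omega&=n-n^2-1+iJ,& a_+&=-3-2n^2+iJ(2-2/n),\\
p&=13n^2-7n+9-4/n+iJ(3+6/n),&\xi&=4/n-9+16n-16n^2 .
\end{aligned}
\]
The primed version of (\ref{R3}) is
\[
a_+A+(\xi+2a_+)V'+\tfrac i4\big[\omega-p+r_\ell(p+3\omega)\big]=0 .
\]
Add $J$ times its real part to its imaginary part, and multiply by $n$. The result is
\begin{equation}
J\,(PA+QV')=E_d+r_\ell E_\ell,
\label{E}
\end{equation}
where
\[
\begin{aligned}
P&=2n^3+n+2,&Q&=n(20n^2-16n+11)>0,\\
E_d&=\frac{1-n^4}{1+n}-\frac{n^4(1+n)}2,&E_\ell&=-1-n^2(1-n)\big(1+\tfrac32n^2\big).
\end{aligned}
\]
For $n\le1$ we have $|E_d|\le1$ and $|E_\ell|\le1+\frac4{27}\cdot\frac52$. For $1\le n<2$ we have $|E_d|\le\frac12n^4+n^5$ and $|E_\ell|\le\frac54n^5$. So on all of $\Gamma$
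\begin{equation}
|E_d|,\;|E_\ell|\le\tfrac32(1+n^5).
\label{Ebound}
\end{equation}

Put $\theta=r_u/r_D$, $z=r_D/r_H$ and $q=q_D-\theta q_u$. Equation (\ref{U}) becomes $p_5U-q_AA=-\frac i2zq$. Define
\[
\Pi=\re(p_5q^*)=\Pi_0-\theta\Pi_1,\qquad\Lambda=\re(q_Aq^*)=\Lambda_0-\theta\Lambda_1,\qquad\Omega=\im(p_5q_A^*)/J .
\]
Multiplying by $p_5^*$ or $q_A^*$ and taking imaginary parts gives $J\Omega A=-\frac z2\Pi$ and $J\Omega U=-\frac z2\Lambda$. With (\ref{E}) this yields
\begin{equation}
-\frac z2\Big(P\,\Pi-\frac{Q\Lambda}{r}\Big)=\Omega\,(E_d+r_\ell E_\ell).
\label{master}
\end{equation}

Write $[e_0,e_1,\dots]$ for $\sum_je_jn^j$. Expanding (\ref{polys}) with $\epsilon+\epsilon^*=2n(1-n)$ and $\epsilon\epsilon^*=n$ gives
{\small
\begin{align*}
\Pi_0&=[72,-266,1210,-2702,6272,-9037,12998,-11504,10212,-4344,2016],\\
\Pi_1&=[72,-274,1108,-2468,5168,-7285,9298,-7836,5940,-2232,864],\\
\Lambda_0&=[0,124,-316,1122,-1608,2637,-2022,1648,-324,-72,288],\\
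\Lambda_1&=[0,44,-42,180,148,-255,1094,-1140,1212,-744,288],\\
\Omega&=[120,-470,1386,-2690,3644,-3960,2568,-1488,576].
\end{align*}}
We claim that for $|\theta|\le1/100$ and $0<n<1.76$,
\begin{equation}
\Lambda>0,\qquad L_\pm\equiv2P\,\Pi-Q\Lambda\pm(1+n^5)\Omega>0 .
\label{pos}
\end{equation}
Minimizing each coefficient over $\theta$ and rounding down gives
{\small
\begin{align*}
\Lambda/n\ge{}&[123,-317,1120,-1610,2634,-2033,1636,-337,-80,285],\\
L_-\ge{}&[165,-460,1524,-13,-5014]\\
&+100n^5[269,-564,1016,-1196,1216,-803,443,-100,17],\\
L_+\ge{}&[405,-1400,4296,-5393,2274]\\
&+100n^5[192,-522,1014,-1238,1289,-882,494,-130,28].
\end{align*}}
We shorten these polynomials by completing squares. For $e>0$,
\[
e\,n^j+e'n^{j\pm1}\ge-\frac{e'^2}{4e}\,n^{j\pm2}.
\]
Each use removes two terms at one end and lowers the next coefficient.

\begin{itemize}
\item For $\Lambda/n$, three steps from the bottom give the end coefficients $915$, $1925$, $1099$. What remains is $n^6[1099,-337,-80,285]$, which is positive for $n<2$.

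\item For $L_-$, four steps from the top give $100\times(295,669,481,103)$. One step from the bottom then leaves $n^2[1203,-13,-5014,10300]$. One more from the top leaves $n^2(1203-624n)>0$.

\item For $L_+$, four steps from the top give $100\times(343,722,483,50)$. One step from the bottom then leaves $n^2[3086,-5393,2274,5000]$, which is positive for $n\le\frac12$. For $n>\frac12$, one more from the bottom leaves $n^4(5000n-83)>0$.
\end{itemize}
This proves (\ref{pos}). Our hypothesis on $r$ says that $1/r\le1/2$, so
\begin{equation}
P\,\Pi-Q\Lambda/r\;\ge\;\tfrac12(2P\,\Pi-Q\Lambda)\;>\;\tfrac12(1+n^5)|\Omega| .
\label{last}
\end{equation}
Inserting (\ref{last}) and (\ref{Ebound}) in (\ref{master}) gives $|z|\le6(1+|r_\ell|)$.

Finally suppose $\zeta=0$. The same equations then hold without the terms in $y,y'$, if $A,U,V'$ are replaced by $\gamma w/2$, $\eta u_2/\sqrt6$, $\eta d_3/\sqrt6$. They give $\Pi U=\Lambda A$ and $PA+QV'=0$, hence $(P\,\Pi-Q\Lambda/r)A=0$. By (\ref{last}), $A=0$ and so $V'=0$. Then $F'=0$, which is excluded. This completes the proof of Result 3.

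\section{Discussion}

The real NMSGUT is considerably more restrictive than the count of \cite{pin} suggested. Its fermion mass matrices depend on at most 19 combinations of its 23 superpotential parameters: twelve in $H',F',G'$, the six of Result 2, and $r_R$. With real $M_H$ there are at most 18. The 22 fermion masses, angles and phases at the GUT scale must therefore satisfy at least three relations, and at least four if CP is broken only spontaneously. A count of 23 parameters implies no such relation.

For the same reason a fermion fit cannot fix the superpotential, even if every generic parameter is known exactly. One of the four free directions is the rescaling $W_H\to cW_H$. It leaves the vevs and the light fermion masses unchanged, but multiplies the colour triplet masses by $c$, and hence the $d=5$ baryon violating operators by $1/c$. A prediction of the proton lifetime thus needs further input, such as gauge unification.

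For the complex NMSGUT, Result 1 makes generic fits usable. One can fit the fermion data once, and then scan $x$ and the free couplings for acceptable unification and proton decay without disturbing the fit. This applies also to the fits of \cite{grimus2}, after at most an arbitrarily small change of their parameters. Their exclusion in Section 4 is due to the reality of the couplings.

These statements have definite limits. A realization need not have perturbative matter Yukawa couplings or an acceptable superheavy spectrum, and both must be checked separately. GUT scale threshold corrections, which are large in the fits of \cite{agk}, modify (\ref{yuk}) and are not included. We have not tested the non-Hermitian fit of \cite{grimus1}, although (\ref{six}) reduces that test to a problem in one variable. Whether any point of the real NMSGUT fits present data is not decided here.

\begin{thebibliography}{99}
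\bibitem{abmsv} C.~S.~Aulakh, B.~Bajc, A.~Melfo, G.~Senjanovi\'c and F.~Vissani, Phys. Lett. B 588 (2004) 196, hep-ph/0306242.
\bibitem{bmsv} B.~Bajc, A.~Melfo, G.~Senjanovi\'c and F.~Vissani, Phys. Lett. B 634 (2006) 272, hep-ph/0511352.
\bibitem{blmdm} C.~S.~Aulakh and S.~K.~Garg, Nucl. Phys. B 757 (2006) 47, hep-ph/0512224.
\bibitem{bsm} S.~Bertolini, T.~Schwetz and M.~Malinsk\'y, Phys. Rev. D 73 (2006) 115012, hep-ph/0605006.
\bibitem{nmsgut} C.~S.~Aulakh and S.~K.~Garg, hep-ph/0612021.
\bibitem{grimus1} W.~Grimus and H.~K\"uhb\"ock, \emph{Fermion masses and mixings in a renormalizable $SO(10)\times Z_2$ GUT}, hep-ph/0607197.
\bibitem{grimus2} W.~Grimus and H.~K\"uhb\"ock, \emph{A renormalizable SO(10) GUT scenario with spontaneous CP violation}, hep-ph/0612132.
\bibitem{pin} C.~S.~Aulakh, \emph{Pinning down the New Minimal Supersymmetric GUT}, arXiv:0710.3945.
\bibitem{malinsky} M.~Malinsk\'y, \emph{Higgs sector of the next-to-minimal renormalizable SUSY SO(10)}, arXiv:0807.0591.
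\bibitem{ag} C.~S.~Aulakh and S.~K.~Garg, \emph{The New Minimal Supersymmetric GUT: Spectra, RG analysis and Fermion Fits}, arXiv:0807.0917.
\bibitem{agk} C.~S.~Aulakh, I.~Garg and C.~K.~Khosa, arXiv:1311.6100.
\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\bibitem{dmm} B.~Dutta, Y.~Mimura and R.~N.~Mohapatra, Phys. Lett. B 603 (2004) 35, hep-ph/0406262.
\bibitem{dr} A.~Dueck and W.~Rodejohann, \emph{Fits to SO(10) Grand Unified Models}, arXiv:1306.4468.
\end{thebibliography}
\end{document}
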